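# Complete Liberation of Light by Photon Pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-level atoms with a transition frequency inside a polariton or photonic band gap are considered. One such atom cannot radiate. In the mean-field theory of collective liberation of light, an ensemble radiates only above a coupling threshold, and then releases only part of its energy. We prove that the microscopic quantum model, with any fixed number $N\ge2$ of atoms and weak coupling $\lambda$, has neither limitation. The atoms emit photon pairs, one photon on each side of the gap, at an explicit rate of order $\lambda^8$. For almost every arrangement of atoms in an isotropic three-dimensional medium, a pair-loss master equation holds with error $O(\lambda)$ for all times, and the probability that two or more atoms remain excited tends to zero. Up to $O(\lambda)$, an inverted ensemble retains one quantum if $N$ is odd and none if $N$ is even.

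## 1. Introduction

An excited atom cannot radiate when its transition frequency falls in a gap of the photon spectrum. Whether several atoms can radiate together is the problem of *Collective Liberation of Light*. Yukalov and Yukalova [1] treated it by separating fast and slow variables in stochastic mean-field equations. They found that radiation requires $gs_0>1$, where $g$ is a collective coupling and $s_0$ the initial population difference. The population difference then relaxes to $1/g>0$. In that theory liberation has a threshold, and more than half of the atoms stay excited.

Here the scales are separated in the quantum Hamiltonian itself, with no decoupling of correlators and with error bounds. This reveals a channel absent from the mean-field equations. Two excited atoms can emit one photon above the gap and one below it, conserving energy although neither photon is resonant. The consequences are the *Pair Emission Equation*, which has no threshold, and the *Complete Liberation of Light*, which leaves at most one atom excited.

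The paper is arranged as follows. Section 2 defines the model and discusses earlier work. Section 3 separates the scales and contains the main estimates. The master equation is obtained in Section 4, and complete liberation is proved in Section 5, provided the atoms have no dark states. Section 6 shows that this holds for almost all atomic positions. Section 7 treats two excitations at arbitrary coupling, and Section 8 summarizes the results.

## 2. Atoms in a Band Gap

An atom in a gap forms a bound state with a photon [2]. Near a single band edge, collective emission also remains partly localized [3]. The mean-field threshold for a polariton gap is analysed in [1,4]. Deep in a gap, atoms are usually described by an exchange Hamiltonian that conserves the number of excited atoms [5,6]. Beyond this approximation, multi-excitation bound states have been studied for a single band [7], and the decay of two emitters into a single band has been solved exactly [8].

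Several two-photon effects are related to ours. Dipole interaction lifts the cancellation between two-photon amplitudes of two atoms [9]. Emitters outside the band of a *nonlinear* waveguide can emit bound photon pairs [10]. The closest work [11] shows that a doubly excited level can decay with its transition in a one-photon gap, if its energy lies in the two-photon band. We consider any number of two-level atoms in a linear medium, and follow the whole cascade to infinite time.

Rigorous master equations are known on the time scale $\lambda^{-2}$ [12], and for all times when the second-order golden rule governs relaxation [13]. General higher-order equations are constructed in [14]. In a gap the second-order rates vanish, so both the leading rates and the final state remain to be found.

Set $\hbar=1$ and count frequencies from the atomic frequency $\omega_0$. Let $h$ be the one-photon Hamiltonian, assumed bounded, and $H_f$ its second quantization. In the rotating-wave approximation,

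$$
H=H_f+\lambda V,\qquad V=\sum_{j=1}^N\left[\sigma_j^+a(f_j)+\sigma_j^-a^\dagger(f_j)\right],\tag{1}
$$

where $[a(u),a^\dagger(v)]=\langle u,v\rangle$. Modes orthogonal to all $e^{-iht}f_j$ do not interact with the atoms and are discarded. We assume a gap and decaying correlations:

$$
\operatorname{spec}h\cap(-\delta,\delta)=\emptyset,\qquad
|\langle f_i,e^{-iht}f_j\rangle|\le C(1+|t|)^{-\nu},\quad \nu>1 .\tag{2}
$$

Ordinary three-dimensional band edges give $\nu=3/2$. By (2), $\langle f_i,e^{-iht}f_j\rangle=\int\Lambda_{ij}(\omega)e^{-i\omega t}d\omega$ with a continuous positive semidefinite matrix $\Lambda$.

Let $n=\sum_j\sigma_j^+\sigma_j^-$ count excited atoms and $N_{ph}$ count photons. Their sum $Q$ is conserved, and we work in the space $\mathcal H$ where $Q\le N$. The projector onto $n\ge2$ is $P$, and the photon vacuum is $\Omega$. Constants $C$ depend on $N$, $h$ and the $f_j$, but not on $\lambda$, time or the state. Until Section 7, $\lambda>0$ is sufficiently small.

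With $u_j=h^{-1}f_j$, define the exchange Hamiltonian and the pair operators

$$
J_{ij}=-\langle f_i,u_j\rangle,\quad H_J=\sum_{ij}J_{ij}\sigma_i^+\sigma_j^-,\quad
b_j=\sum_lJ_{jl}\sigma_l^-,\quad B_j=\sigma_j^-b_j .\tag{3}
$$

Define also $M_{ij}(t)=2\langle u_i,e^{-iht}u_j\rangle^2$ and

$$
W_{ij}=\int_{-\infty}^{\infty}M_{ij}\,dt=4\pi\int\frac{\Lambda_{ij}(\omega)\Lambda_{ij}(-\omega)}{\omega^4}\,d\omega,\qquad
\Gamma=\sum_{ij}W_{ij}B_i^\dagger B_j .\tag{4}
$$

The matrix $W$ is positive semidefinite by Schur's product theorem.

It matters that there are modes on both sides of the gap. If $h\ge\delta$ and the field starts in the vacuum, energy conservation gives $\delta\langle N_{ph}\rangle\le-\lambda\langle V\rangle\le C\lambda\langle N_{ph}\rangle^{1/2}$. Then $\langle N_{ph}\rangle\le C\lambda^2$ forever, so weakly coupled one-edge models show no liberation.

## 3. Separation of Quantum Scales

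The method has five steps: (i) definition of local operators; (ii) exact dressing of one excitation; (iii) extraction of the pair term; (iv) estimate of the fast field variables; (v) evolution of the slow atomic variables. Steps (ii) and (iii) are Schrieffer–Wolff transformations [15], and step (iv) uses Kato's smoothing estimate [16]. Combining a normal form with radiation damping follows the strategy used for nonlinear waves in [17].

**3.1. Local Operators.** Let $\mathcal D$ be the Banach space of vectors $u=\sum_j\int k_j(s)e^{ihs}f_j\,ds$, with norm

$$|u|=\inf\sum_j\int(1+|s|)^\nu|k_j(s)|\,ds,$$

the infimum being over all representations. It is dense in the one-photon space. Smooth compactly supported functions of $h$ act on $\mathcal D$ by convolution with rapidly decreasing kernels. Hence $f_j\in\mathcal D$, and $h$ and $h^{-1}$ are bounded on $\mathcal D$. From (2),

$$
|\langle u,e^{-iht}v\rangle|\le C|u||v|(1+|t|)^{-\nu}.\tag{5}
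$$

A *monomial of type* $(p,q)$ is an operator

$$
A\,a^\dagger(\xi_1)\cdots a^\dagger(\xi_p)\,a(\eta_1)\cdots a(\eta_q),
$$

where $\xi_r,\eta_r\in\mathcal D$ and the atomic operator $A$ lowers $n$ by $p-q$. Its *weight* is $\|A\|\prod|\xi_r|\prod|\eta_r|$. It is *mixed* if $p,q\ge1$, and it *ends with* $P$ if $A=AP$. Only $p,q\le N$ contribute on $\mathcal H$.

Sums of monomials with finite total weight form a Banach space $\mathcal A$, normed by the infimum of that weight. This norm bounds the operator norm up to a constant. By Wick's theorem and (5), multiplication is bounded on $\mathcal A$, and so is commutation with $H_f$. Thus the commutator series for $e^SHe^{-S}-H_f$ converges in $\mathcal A$ whenever $S\in\mathcal A$. In the next two subsections, orders of operators refer to this norm.

**3.2. Dressing of One Excitation.** Let $f$ be the map sending the basis vector $e_j\in\mathbb C^N$ to $f_j$. In the sector $Q=1$,

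$$
H=\begin{pmatrix}0&\lambda f^\dagger\\ \lambda f&h\end{pmatrix}.
$$

The graph of a map $X:\mathbb C^N\to\mathcal D$ is invariant under $H$ if

$$X=-\lambda h^{-1}f+\lambda h^{-1}Xf^\dagger X.$$

The right-hand side is a contraction on a ball of radius $C\lambda$, so there is a solution $X=-\lambda h^{-1}f+O(\lambda^3)$. Put

$$
v=-X\,\frac{\arctan\sqrt{X^\dagger X}}{\sqrt{X^\dagger X}},\qquad
S=\sum_j\left[\sigma_j^-a^\dagger(ve_j)-\sigma_j^+a(ve_j)\right].
$$

Then $ve_j=\lambda u_j+O(\lambda^3)$ in $\mathcal D$. In the sector $Q=1$, the rotation $e^{-S}$ maps the atomic subspace onto the graph of $X$. Therefore $H'=e^SHe^{-S}$ leaves this atomic subspace exactly invariant.

Split each monomial of type $(1,0)$ in $H'$ into the part acting on $n=1$ and the part ending with $P$. The former parts add up to the off-diagonal block of $H'$ in the sector $Q=1$, which vanishes. So all monomials of type $(1,0)$ may be taken to end with $P$. For types $(p,0)$ with $p\ge2$ this is automatic.

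**3.3. Extraction of the Pair Term.** Write $S=\lambda S_1+\lambda^3S_3$, where $S_1=\Theta-\Theta^\dagger$ and $\Theta=\sum_j\sigma_j^-a^\dagger(u_j)$. Since $[S_1,H_f]=-V$, the terms of $H'$ not containing $S_3$ are

$$
H_f+\frac{\lambda^2}{2}V_2+\frac{\lambda^3}{3}[S_1,V_2]+\frac{\lambda^4}{8}[S_1,[S_1,V_2]]+O(\lambda^5).
$$

Here

$$
V_2=[S_1,V]=2H_J+\sum_jz_jy_j,\qquad z_j=1-2\sigma_j^+\sigma_j^-,
$$

$$
y_j=a^\dagger(u_j)a(f_j)+a^\dagger(f_j)a(u_j).
$$

The terms containing $S_3$ have types $(1,0)$ and $(0,1)$ in third order. In fourth order they have types $(0,0)$ and $(1,1)$, because all $\sigma^-$ and $a^\dagger$ commute with each other.

All third-order terms have $p-q=\pm1$, and all fourth-order terms have $p-q=0,\pm2$. The part with $p-q=2$ is $\lambda^4[\Theta,[\Theta,V_2]]/8$. To calculate it, set

$$b_j'=\sum_l\langle u_j,u_l\rangle\sigma_l^-,\qquad d_j=a^\dagger(f_j)b_j'-a^\dagger(u_j)b_j .$$

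Then

$$
[\Theta,H_J]=\sum_ja^\dagger(u_j)z_jb_j,\qquad[\Theta,z_j]=-2\sigma_j^-a^\dagger(u_j),\qquad[\Theta,y_j]=-d_j .
$$

Commuting once more gives

$$
[\Theta,[\Theta,V_2]]=\sum_j\left[-4a^\dagger(u_j)^2B_j+4\sigma_j^-a^\dagger(u_j)d_j\right]=8(Y+Y'),
$$

where

$$
Y=-\sum_ja^\dagger(u_j)^2B_j,\qquad Y'=\frac12\sum_ja^\dagger(u_j)a^\dagger(f_j)\sigma_j^-b_j' .\tag{6}
$$

Collect all monomials of type $(1,0)$ in $H'$ into $Z_0=O(\lambda^3)$. Both $Z_0$ and $Y'$ can be removed. Let $F_0$ be $Z_0$ with every vector $\xi$ replaced by $h^{-1}\xi$, and put

$$
F=F_0+\frac{\lambda^4}{4}\sum_ja^\dagger(u_j)^2\sigma_j^-b_j' .
$$

Then $[H_f,F]=Z_0+\lambda^4Y'$. Since $F=O(\lambda^3)$ and $H'-H_f=O(\lambda^2)$, conjugation by $e^{F-F^\dagger}$ cancels these terms and their adjoints, and changes the rest by $O(\lambda^5)$. Both $F$ and $F^\dagger$ vanish for $Q=1$, so the argument ending subsection 3.2 applies again.

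We have thus found a unitary $U=e^{F-F^\dagger}e^S=1+O(\lambda)$, commuting with $Q$, such that

$$
\tilde H=UHU^\dagger=H_f+I,\qquad I=K+\lambda^4(Y+Y^\dagger)+\lambda^2R+\lambda^5(Z+Z^\dagger).\tag{7}
$$

The operator $K=\lambda^2H_J+O(\lambda^4)$ is atomic, Hermitian, and commutes with $n$. The operator $R$ is a sum of mixed monomials. The operator $Z$ is a sum of monomials of types $(p,0)$, $p\ge1$, ending with $P$. The total weights of $R$ and $Z$ are at most $C$.

**3.4. Fast Field Variables.** Let $\psi_t=e^{-i\tilde Ht}\psi_0$ for a unit vector $\psi_0\in\mathcal H$. Fix $T<\infty$, and write $\|\chi\|_T^2=\int_0^T\|\chi_t\|^2dt$ and $u^\tau=e^{ih\tau}u$. Introduce

$$
\kappa=\lambda^4\|P\psi\|_T,\qquad m=\sup_{|u|\le1,\ \tau\in\mathbb R}\|a(u^\tau)\psi\|_T,\qquad\mu=\|N_{ph}^{1/2}\psi_0\|\le\sqrt N .
$$

A monomial of unit weight applied to $\psi_t$ has norm $\|\cdot\|_T$ at most $Cm$ if $q\ge1$, and at most $C\lambda^{-4}\kappa$ if it ends with $P$. The same is true after deleting some of its creation operators.

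For $k=1,2$, Duhamel's formula reads

$$
a(u)^k\psi_t=e^{-i\tilde Ht}a(u^t)^k\psi_0-i\int_0^te^{-i\tilde H\tau}\,[a(u^\tau)^k,I]\,\psi_{t-\tau}\,d\tau .\tag{8}
$$

The operator $\int_{\mathbb R}|u^t\rangle\langle u^t|\,dt$ has the same norm as convolution with $\langle u,e^{-iht}u\rangle$ on $L^2(\mathbb R)$. By (5), this norm is at most $C|u|^2$. Second quantization gives

$$
\int_{\mathbb R}\|a(u^t)\psi_0\|^2dt\le C|u|^2\mu^2 .\tag{9}
$$

Take $k=1$ in (8). Only $R$, $Y$ and $Z$ contribute to the commutator. In each term one creation operator is replaced by a scalar product that is integrable in $\tau$, by (5). Young's inequality gives $m\le C(\mu+\lambda^2m+\kappa)$, with the same constant for all time translates of $u$. Since $m$ is finite,

$$
m\le C(\mu+\kappa).\tag{10}
$$

Now take $k=2$ and $u=u_i$, and use $[a^2,I]=2[a,I]a+[a,[a,I]]$. The contributions to (8), in the norm $\|\cdot\|_T$, are as follows.

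- The initial term is at most $C\mu$, by (9).
- The term $2[a,I]a$ gives at most $C\lambda^2m$, because $\|[a(u_i^\tau),I]\|\le C\lambda^2(1+\tau)^{-\nu}$.
- The double commutators with $\lambda^2R$ and $\lambda^5Z$ give at most $C\lambda^2m$ and $C\lambda\kappa$.
- The double commutator with $\lambda^4Y$ gives exactly

$$
i\lambda^4\sum_j\int_0^tM_{ij}(\tau)\,e^{-i\tilde H\tau}B_j\psi_{t-\tau}\,d\tau .\tag{11}
$$

To remove the memory from (11), use

$$
e^{-i\tilde H\tau}B_j\psi_{t-\tau}-B_j\psi_t=-i\int_0^\tau e^{-i\tilde Hs}[I,B_j]\psi_{t-s}\,ds .
$$

Every term of $[I,B_j]$ contains an annihilation operator or ends with $P$. Hence $\|[I,B_j]\psi\|_T\le C\lambda^2(m+\lambda^{-4}\kappa)$. Since $|M_{ij}(\tau)|\le C(1+\tau)^{-2\nu}$ has a finite first moment, replacing $e^{-i\tilde H\tau}B_j\psi_{t-\tau}$ by $B_j\psi_t$ costs at most $C(\lambda^6m+\lambda^2\kappa)$. Extending the integral to infinity costs at most $C\lambda^4$, because $\int_t^\infty|M_{ij}|\,d\tau$ is square integrable in $t$.

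With $D_{ij}=\int_0^\infty M_{ij}\,d\tau$, and using (10), we obtain

$$
a(u_i)^2\psi_t=i\lambda^4\sum_jD_{ij}B_j\psi_t+r_i(t),\qquad\|r_i\|_T\le C(\mu+\lambda\kappa+\lambda^4).\tag{12}
$$

**3.5. Slow Atomic Variables.** Let $O_t$ be a differentiable family of Hermitian atomic operators commuting with $n$, with $\|O_t\|\le1$. For averages in the state $\psi_t$,

$$
\frac d{dt}\langle O_t\rangle=\langle\dot O_t+i[I,O_t]\rangle .
$$

In the terms coming from $R$ and $Z$, move one creation operator to the bra. By the Cauchy–Schwarz inequality, their time integrals are at most $C\lambda^2m^2$ and $C\lambda m\kappa$. The term with $Z^\dagger$ is the complex conjugate of that with $Z$.

The pair terms equal

$$
2\operatorname{Re}\Big\{-i\lambda^4\sum_i\big\langle[B_i^\dagger,O_t]\,a(u_i)^2\big\rangle\Big\}.
$$

Substitute (12). Since $[B_i^\dagger,O_t]=P[B_i^\dagger,O_t]$, the remainder contributes at most $C\kappa\sum_i\|r_i\|_T$ to the time integral. The main part is

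$$2\lambda^8\operatorname{Re}\sum_{ij}D_{ij}\langle[B_i^\dagger,O_t]B_j\rangle .$$

By (4), $D=W/2+i\Delta$ with a Hermitian matrix $\Delta$. Together with the term from $K$, the main part is therefore $\langle\mathcal L^*O_t\rangle$, where $\mathcal L^*$ is dual to

$$
\mathcal L\rho=-i[H_{\rm eff},\rho]+\lambda^8\sum_{ij}W_{ij}\Big(B_j\rho B_i^\dagger-\frac12\{B_i^\dagger B_j,\rho\}\Big),\tag{13}
$$

$$
H_{\rm eff}=K+\lambda^8\sum_{ij}\Delta_{ij}B_i^\dagger B_j=\lambda^2H_J+O(\lambda^4).
$$

Adding the errors and using (10), we arrive at the basic estimate

$$
\left|\langle O_T\rangle_T-\langle O_0\rangle_0-\int_0^T\langle\dot O_t+\mathcal L^*O_t\rangle_t\,dt\right|\le C\left[\lambda(1+\kappa^2)+\mu\kappa\right].\tag{14}
$$

The constant does not depend on $T$.

## 4. Pair Emission Equation

Let the physical initial state be $\Psi_0=\varphi\otimes\Omega$, where $\varphi$ has a definite number of excited atoms. Let $\rho(t)$ be the exact atomic density matrix in the state $\Psi_t=e^{-iHt}\Psi_0$.

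Take $\psi_t=U\Psi_t$. Since $\|U-1\|\le C\lambda$, we have $\mu\le C\lambda$, and atomic averages in $\psi_t$ and $\Psi_t$ differ by $O(\lambda)$ at all times. In (14) choose $O_t=e^{(T-t)\mathcal L^*}O$, where $O$ is Hermitian, commutes with $n$, and has $\|O\|\le1$. The semigroup is positive and unital and preserves commutation with $n$. So this choice is admissible, and the integral in (14) vanishes.

Both $\rho(T)$ and $e^{T\mathcal L}\rho(0)$ commute with $n$, so such operators $O$ determine their trace distance. Therefore

$$
\|\rho(T)-e^{T\mathcal L}\rho(0)\|_1\le C\lambda(1+\kappa^2).\tag{15}
$$

The trivial bound $\kappa^2\le\lambda^8T$ proves the first result.

**Theorem 1.** *Assume (2), and let $\lambda$ be sufficiently small. For every initial state $\varphi\otimes\Omega$ with a definite number of excited atoms and every $t\ge0$,*

$$\|\rho(t)-e^{t\mathcal L}\rho(0)\|_1\le C\lambda(1+\lambda^8t).$$

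In particular, the fully inverted state survives with probability $\exp(-\lambda^8\Gamma_Nt)$, up to this error. Here $\Gamma_N$ is the average of $\Gamma$ in that state:

$$
\Gamma_N=\sum_{i\ne j}\left(W_{ii}|J_{ij}|^2+W_{ij}J_{ji}^2\right).\tag{16}
$$

For two equivalent atoms with real $J$ and $W$, this is $\Gamma_2=2J_{12}^2(W_{11}+W_{12})$. The effect is collective, since it vanishes without exchange, but it has no threshold.

The form of $B_j$ explains the mechanism. An excitation attempts to hop onto atom $j$, which is already excited, and both quanta leave as photons. For coincident atoms, all $J_{ij}$ equal $J$ and all $W_{ij}$ equal $W$. The emission rate of the symmetric state with $n$ excitations is then

$$\lambda^8WJ^2\,n(n-1)(N-n+1)(N-n+2).$$

## 5. Complete Liberation of Light

Call an atomic state *dark* if it has a definite $n\ge2$, is an eigenvector of $H_J$, and is annihilated by $\Gamma$. Suppose there are no dark states.

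Let $\Pi_\varepsilon$ be the spectral projectors of $H_J$, and put $\bar\Gamma=\sum_\varepsilon\Pi_\varepsilon\Gamma\Pi_\varepsilon$. The absence of dark states means that $\bar\Gamma\ge\gamma P$ for some $\gamma>0$. The operator

$$
O'=\sum_{\varepsilon\ne\varepsilon'}\frac{2\,\Pi_\varepsilon\Gamma\Pi_{\varepsilon'}}{i(\varepsilon-\varepsilon')}
$$

is Hermitian and commutes with $n$. It satisfies $O'=PO'P$ and $i[H_J,O']=2(\Gamma-\bar\Gamma)$. Since $\mathcal L^*n=-2\lambda^8\Gamma$,

$$
\mathcal L^*(n+\lambda^6O')=-2\lambda^8\bar\Gamma+P\,O(\lambda^{10})\,P\le-\gamma\lambda^8P .\tag{17}
$$

Apply (14) to the time-independent observable $n+\lambda^6O'$, divided by its norm. For any unit vector $\psi_0\in\mathcal H$ this gives

$$\gamma\kappa^2\le C+C\lambda\kappa^2+C\kappa .$$

For small $\lambda$, it follows from this and (10) that

$$
\kappa\le C,\qquad m\le C\qquad\text{for all }T .\tag{18}
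$$

We draw four consequences.

First, return to $\Psi_t=U^\dagger\psi_t$. A monomial of $U^\dagger$ either contains an annihilation operator or has an atomic factor $A$ that does not raise $n$. In the latter case $PA=PAP$. Hence

$$\|P\Psi\|_T\le C(m+\lambda^{-4}\kappa)\le C\lambda^{-4}.$$

The function $\|P\Psi_t\|^2$ is thus integrable. Its derivative is bounded, so it tends to zero.

Second, let $A$ be $P$ or $a(u)$ with $u\in\mathcal D$. By (18), $\langle A^\dagger\chi,e^{-i\tilde Ht}A^\dagger\chi\rangle$ is square integrable in $t$ for each $\chi\in\mathcal H$. The range of $A^\dagger$ therefore lies in the absolutely continuous subspace of $\tilde H$. A vector orthogonal to all these ranges has no photons and has $n\le1$, so it has $Q\le1$.

Third, (18) makes the bound (15) uniform in time.

Fourth, (17) shows that $\operatorname{Tr}(Pe^{t\mathcal L}\rho)$ is integrable, and so it also tends to zero. Since $\mathcal L$ changes $n$ only by two, it conserves the parity of $n$, which fixes the final value of $n$.

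These arguments prove the main result.

**Theorem 2.** *Assume (2), suppose there are no dark states, and let $\lambda$ be sufficiently small. Then the following statements hold.*

*(a) For every normalized initial state in $\mathcal H$,*

$$
\int_0^\infty\|P\Psi_t\|^2dt\le C\lambda^{-8},\qquad\lim_{t\to\infty}\|P\Psi_t\|=0 .
$$

*(b) The spectrum of $H$ is purely absolutely continuous in every sector $2\le Q\le N$. In particular, these sectors have no bound states.*

*(c) For the initial states of Theorem 1, $\ \sup_{t\ge0}\|\rho(t)-e^{t\mathcal L}\rho(0)\|_1\le C\lambda$.*

*(d) For fully inverted atoms in the vacuum, $\ \limsup_{t\to\infty}|\langle n\rangle_t-(N\bmod2)|\le C\lambda$.*

By Theorem 1, the power $\lambda^{-8}$ in (a) cannot be improved.

The hypothesis on dark states cannot be dropped. Suppose a dark state belongs to an eigenvalue of $H_J$ that is simple in its sector. Then $H_{\rm eff}$ has an eigenvector within $O(\lambda^2)$ of it, and $\mathcal L$ applied to the projector on that eigenvector is $O(\lambda^{10})$. By Theorem 1 this state survives for times of order $\lambda^{-9}$, and (a) fails.

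## 6. Absence of Dark States

Consider identical atoms at points $\vec r_j$ of an isotropic three-dimensional medium with two polariton branches $\omega_\pm(k)$, one on each side of the gap. Take

$$f_j(\vec k,\pm)=g_\pm(k)e^{-i\vec k\cdot\vec r_j},$$

with $g_\pm$ smooth and compactly supported. On these supports, let $\omega_\pm$ be smooth and strictly monotone in $k$, with no critical points except possibly a nondegenerate one at $\vec k=0$. Stationary phase gives (2) with $\nu=3/2$. Moreover,

$$
\Lambda_{ij}(\omega)=\Lambda_0(\omega)\frac{\sin k(\omega)r_{ij}}{k(\omega)r_{ij}},\qquad J_{ij}=\mathcal J(\vec r_i-\vec r_j),
$$

$$
\mathcal J(\vec r)=\sum_\pm\int\frac{|g_\pm|^2e^{i\vec k\cdot\vec r}}{\omega_0-\omega_\pm(k)}\,d\vec k ,
$$

where $r_{ij}=|\vec r_i-\vec r_j|$. The function $\mathcal J$ is real, even, analytic and rapidly decreasing. We assume that exchange is present and the pair channel is open:

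$$
\mathcal J\not\equiv0,\qquad\Lambda_0(\omega)\Lambda_0(-\omega)\not\equiv0 .\tag{19}
$$

We repeatedly use the fact that an analytic function of the positions, unless identically zero, vanishes only on a set of measure zero.

**6.1. Polynomial Form.** The matrix $W$ is analytic in the positions. As all distances grow, it tends to a positive multiple of the unit matrix, by dominated convergence. So $W$ is positive definite almost everywhere. In that case $\Gamma\varphi=0$ means $B_j\varphi=0$ for every $j$.

Represent an atomic state with $n$ excitations by a homogeneous polynomial $\Phi(x_1,\dots,x_N)$ of degree $n$, at most linear in each variable. Then $\sigma_j^-$ acts as $\partial_j$. For $\hat J=\sum_{ij}J_{ij}x_i\partial_j$ one has

$$
\hat J\Phi=H_J\Phi+\sum_jx_j^2B_j\Phi .\tag{20}
$$

A dark state is therefore an eigenpolynomial of $\hat J$ of degree $n\ge2$ that contains no square of a variable.

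The constant diagonal of $J$ only shifts the eigenvalues at fixed $n$, so we set it to zero. Denote the eigenvalues and eigenvectors of the resulting traceless matrix $J$ by $\varepsilon_\alpha$ and $\phi_\alpha$.

**6.2. Generic Spectrum.** For $N\ge2$, three properties hold for almost all positions.

*(i) The determinant of $J$ is nonzero.* Divide the atoms into widely separated groups of two or three. The determinants of the groups, $-J_{12}^2$ or $2J_{12}J_{13}J_{23}$, can be made nonzero. Thus $\det J\not\equiv0$.

*(ii) For every nonconstant integer vector $c$, one has $\sum_\alpha c_\alpha\varepsilon_\alpha\neq0$.* The product of these sums over all rearrangements of $c$ is symmetric in the eigenvalues, and hence analytic in the positions. There are countably many $c$, so it suffices to find, for each $c$, one configuration where the product is nonzero.

For $N=2$ the eigenvalues are $\pm J_{12}$, and the claim is clear. For larger $N$, choose the first $N-1$ positions so that they satisfy (ii) and so that (i) holds for almost every $\vec r_N$. Send $\vec r_N$ to infinity through such points. Then $\varepsilon_N\to0$, while the other eigenvalues tend to those of the first $N-1$ atoms. Since the trace vanishes,

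$$
\sum_\alpha c_\alpha\varepsilon_\alpha=\sum_{\alpha<N}(c_\alpha-c_N)\varepsilon_\alpha .
$$

If $c_1,\dots,c_{N-1}$ are not all equal, this has a nonzero limit by induction. Otherwise it equals $(c_N-c_1)\varepsilon_N$, which is nonzero by (i). The same holds for each rearrangement of $c$.

*(iii) Every eigenvector has $\phi_\alpha(N)\ne0$.* This is explicit for $N=2$. For larger $N$, an eigenvector with vanishing last component restricts to an eigenvector $\phi$ of the first $N-1$ atoms, and satisfies

$$\sum_{j<N}\phi(j)\mathcal J(\vec r_N-\vec r_j)=0 .$$

By (ii) the spectrum of these $N-1$ atoms is simple, so there are finitely many $\phi$ up to normalization. For each, the left-hand side is analytic in $\vec r_N$. Its Fourier transform is that of $\mathcal J$ times a nonzero trigonometric polynomial, so it does not vanish identically. This proves (iii).

Now set $\ell_\alpha=\sum_j\phi_\alpha(j)x_j$. The products of $n$ such forms are a basis of eigenpolynomials of $\hat J$ of degree $n$. By (ii) their eigenvalues are distinct, so every eigenpolynomial is a multiple of one product. By (iii) each product contains $x_N^n$. None is therefore dark.

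**Theorem 3.** *In the isotropic medium satisfying (19), for every $N\ge2$ and Lebesgue-almost every $(\vec r_1,\dots,\vec r_N)$, there are no dark states. Theorem 2 thus applies to almost every arrangement of atoms.*

## 7. Two Excitations at Arbitrary Coupling

The instability of two excitations is not confined to small $\lambda$. Let $\lambda\neq0$ be arbitrary, and let $h_\lambda$ be $H$ in the sector $Q=1$. Regard the atoms as hard-core bosons, as in [7]. In the sector $Q=2$, the Hamiltonian $H$ is then the compression of

$$H_0=h_\lambda\otimes1+1\otimes h_\lambda$$

to the symmetric tensors orthogonal to all $e_j\otimes e_j$. An eigenvector $\Psi$ of $H$ with energy $E$ consequently obeys

$$
(H_0-E)\Psi=\chi,\qquad\chi=\sum_j\chi_j\,e_j\otimes e_j .
$$

Suppose that $\Lambda(\omega_1)$ and $\Lambda(E-\omega_1)$ are positive definite for some $\omega_1$. The atomic block of the resolvent of $h_\lambda$ is

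$$G(z)=[z-\lambda^2f^\dagger(z-h)^{-1}f]^{-1}.$$

By (2), the matrix in brackets is continuous up to the real axis, where its imaginary part is $\pi\lambda^2\Lambda$. Near $\omega_1$ and $E-\omega_1$ it is thus invertible. There the atomic spectral density of $h_\lambda$ equals $\lambda^2G\Lambda G^\dagger$ and is uniformly positive definite.

The spectral measure of $H_0$ in the vector $\chi$ is the quadratic form, in the $\chi_j$, of the entrywise convolution of the atomic spectral measure with itself. By Schur's theorem, near $E$ it is bounded below by $c\|\chi\|^2dx$ with $c>0$. But the integral of $(x-E)^{-2}$ against this measure is at most $\|\Psi\|^2$. Hence $\chi=0$.

So $\Psi$ is an eigenvector of $H_0$, that is, a combination of products of bound states of $h_\lambda$. If the pair sums of their energies are distinct, it is a single symmetrized product. Such a product has a component along $e_j\otimes e_j$ whenever both factors are nonzero on atom $j$, and this component is forbidden. We obtain the following statement.

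**Theorem 4.** *Assume (2), with any $\lambda\ne0$. Suppose that the bound states of $h_\lambda$ have distinct sums of energies over unordered pairs, repetitions included, and that any two of them are nonzero on a common atom. Then the sector $Q=2$ has no eigenvalue $E$ such that $\Lambda(\omega)$ and $\Lambda(E-\omega)$ are both positive definite for some $\omega$.*

The exceptional role of sums of one-photon bound-state energies in two-photon decay was also noticed in [11].

## 8. Conclusion

Separating the scales in the quantum Hamiltonian gives a description of atoms in a band gap with controlled errors.

*Pair Emission* removes the threshold for collective liberation of light. Two atoms suffice, however weak their coupling. The dynamics is given by (13), and the decay rate of the inverted state by (16) (see Sec. 4).

*Complete Liberation of Light* replaces the partial liberation of the mean-field theory. The population difference of an inverted ensemble approaches $-1+2(N\bmod2)/N$, up to $O(\lambda)$, instead of a positive value (see Sec. 5). This holds for almost all atomic positions (see Sec. 6). The usual exchange Hamiltonian therefore describes states with several excitations for only a finite time, of order $\lambda^{-8}$.

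The scope of these results is as follows. They concern the rotating-wave Hamiltonian (1), which has none of the phenomenological relaxation terms of [1]. In Theorems 1–3 the number of atoms is fixed, and the admissible range of $\lambda$ depends on that number and on the geometry. Nothing is claimed about the limit $N\to\infty$ at fixed coupling. The decay condition (2) also excludes the usual band edges in one and two dimensions.
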